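# Multiplicative group completion in 𝓘-spaces, and strict models for connective E∞ rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sagave and Schlichtkrull constructed a group completion of commutative $\mathcal I$-space monoids and showed that the grouplike ones model connective spectra. We prove multiplicative versions of their theorems. Commutative $\mathcal I$-space monoids have a tensor product. Tensoring with one strictly commutative rig, presented by one generator and one homotopy, group completes every object. The group completion model structure lifts to algebras over every coloured simplicial operad, and these model the corresponding algebras in connective spectra. In particular, every connective $E_\infty$ ring spectrum comes from an $\mathcal I$-space whose addition and multiplication are strictly commutative, associative and distributive.

## 1. Introduction

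Let $\mathcal I$ be the category of finite sets and injections, and write $\mathbf n=\{1,\dots,n\}$. An $\mathcal I$-space is a functor $X$ from $\mathcal I$ to simplicial sets. A map is an *$\mathcal I$-equivalence* if it induces a weak equivalence of homotopy colimits $X_{h\mathcal I}$.

Let $\mathcal C$ be the category of commutative $\mathcal I$-space monoids, written additively. An object $A$ has a vertex $0\in A(\emptyset)$ and natural maps
$$+\colon A(S)\times A(T)\to A(S\sqcup T)$$
that are associative, commutative and unital. It is *grouplike* if $\pi_0A_{h\mathcal I}$ is a group. A map is a *gp-equivalence* if it induces a weak equivalence of classifying spaces $B(A_{h\mathcal I})$. A *group completion* is a gp-equivalence with grouplike target.

### Previous results

Sagave and Schlichtkrull [SS13, Theorems 1.2, 1.3, 1.5] proved the following.

1. For cofibrant $A$, the map $A\to\Omega((BA)^{\mathcal I\text{-fib}})$ is a group completion.
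2. The positive model structure on $\mathcal C$ has a left Bousfield localization $\mathcal C_{\rm gp}$. Its weak equivalences are the gp-equivalences, and its fibrant objects are the grouplike positive fibrant objects.
3. There is a left Quillen equivalence $\Lambda$ from $\Gamma$-spaces to $\mathcal C_{\rm gp}$.

Sagave and Schwede [SSw] removed the cofibrancy hypothesis from (1). There are graded [Sa], global [Sc18] and $G$-global [Le] versions of parts of the theory. These results concern a single operation.

Multiplicative group completions exist in other frameworks [Ma, EM, BDRR]. Gepner, Groth and Nikolaus [GGN] constructed canonical tensor products on the ∞-categories $\mathrm{CMon}$ and $\mathrm{CGrp}$ of $E_\infty$ monoids and groups. Nikolaus and Sagave [NS] represent any presentably symmetric monoidal ∞-category by a model category, but their model is built from the given ∞-category.

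The classical explicit space-level model is $\Gamma$-spaces with the smash product. It handles associative rings [Sc99], but Lawson [La] proved that commutative $\Gamma$-rings do **not** model all connective $E_\infty$ rings.

Adem, Gómez, Lind and Tillmann [AGLT] introduced *commutative $\mathcal I$-rigs*. These are objects $R\in\mathcal C$ with a vertex $1\in R(\mathbf 1)$ and natural products
$$R(S)\times R(T)\to R(S\times T)$$
satisfying the commutative semiring axioms, among which we include $0\cdot a=0$. They constructed $E_\infty$ ring spectra from such objects. To my knowledge, it was not known that commutative $\mathcal I$-rigs model all connective $E_\infty$ rings, or that they admit group completions.

### New results

A *multilinear map* $(A_1,\dots,A_k)\to B$ in $\mathcal C$ is a natural family
$$f\colon A_1(S_1)\times\dots\times A_k(S_k)\to B(S_1\times\dots\times S_k)$$
that preserves $+$ and $0$ in each variable. For $k=0$ it is a vertex of $B(\mathbf 1)$. Equations are always read through the canonical bijections of finite sets.

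**Theorem A.** *Multilinear maps are represented by a closed symmetric monoidal structure $\otimes$ on $\mathcal C$. The positive model structure and $\mathcal C_{\rm gp}$ are both monoidal. They present $\mathrm{CMon}$ and $\mathrm{CGrp}$ with their canonical tensor products, and the equivalence of ∞-categories induced by $\Lambda$ refines to a symmetric monoidal one.*

Commutative monoids for $\otimes$ are exactly the commutative $\mathcal I$-rigs. Let $\mathbb S$ be the commutative $\mathcal I$-rig freely generated by a vertex $x\in\mathbb S(\mathbf 2)$ and an edge from $1+x$ to $0$ in $\mathbb S(\mathbf 1\sqcup\mathbf 2)$.

**Theorem B.** *For every $A\in\mathcal C$, the map $A\to A\otimes\mathbb S$ is a group completion.*

Unlike (1), this construction needs no fibrant replacement. It also preserves colimits and is lax symmetric monoidal at the point-set level. Theorem B is not a formal consequence of Theorem A, because $\otimes$ is not homotopy invariant on arbitrary objects.

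For a coloured simplicial operad $P$, let $\mathrm{Rig}_P$ be the category of $P$-algebras in $(\mathcal C,\otimes)$. No freeness or cofibrancy assumption is made on $P$. Conditions on algebras are understood colour by colour.

**Theorem C.** *The category $\mathrm{Rig}_P$ has two combinatorial simplicial model structures with the same cofibrations.*

1. *In the first, the weak equivalences $W$ are the $\mathcal I$-equivalences. An object is fibrant if and only if its restriction to sets of cardinality at least $2$ consists of Kan complexes and weak equivalences.*
2. *In the second, the weak equivalences $W_{\rm gp}$ are the gp-equivalences. The fibrant objects are the grouplike fibrant objects of the first structure. Fibrant replacement is group completion.*

Write $\mathrm{Alg}_P$ for ∞-categorical algebras over the operadic nerve of $\mathrm{Ex}^\infty P$.

**Theorem D.** *For every $P$ there are equivalences of ∞-categories*
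$$\mathrm{Rig}_P[W^{-1}]\simeq \mathrm{Alg}_P(\mathrm{CMon}),\qquad \mathrm{Rig}_P[W_{\rm gp}^{-1}]\simeq \mathrm{Alg}_P(\mathrm{Sp}_{\ge0}).$$
*The second is induced by an explicit lax symmetric monoidal functor $H$ from $\mathcal C$ to symmetric spectra.*

For the trivial operad, Theorems C and D give back the homotopy theory of (2) and (3), whose results we use as input. For the commutative operad, they show that commutative $\mathcal I$-rigs model all $E_\infty$ semirings and all connective $E_\infty$ rings. Section 9 shows that the number $2$ in Theorem C cannot be lowered.

## 2. Conventions and quoted results

Homotopy colimits are formed over the skeleton of $\mathcal I$. The $\mathcal I$-equivalences are closed under coproducts, diagonals of simplicial objects, and passage to quotients by levelwise free group actions.

Put $F_T=\mathcal I(T,-)$. Let $\boxtimes$ be Day convolution for $\sqcup$. It is the coproduct in $\mathcal C$, and the one-point object is a zero object $0$. The free functor is $\mathbb CX=\coprod_nX^{\boxtimes n}/\Sigma_n$, and we put $C_1=\mathbb CF_{\mathbf 1}$. We write $L\cdot A$ and $L\wedge A$ for tensors with unbased and based simplicial sets. The image of $0\in A(\emptyset)$ in $A(S)$ is again called $0$.

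**(F1)** [SS13, Proposition 2.6] A map inducing a weak equivalence on the sequential homotopy colimit of the $X(\mathbf n)$ is an $\mathcal I$-equivalence. This applies to any map that is a weak equivalence in all levels $\ge2$.

**(F2)** [SSw, Theorem 1.1] The product $\boxtimes$ preserves $\mathcal I$-equivalences in each variable.

**(F3)** [SSw, §§2, 5] Call an $\mathcal I$-set $X$ *flat* if injections act injectively and $X(S)\cap X(S')=X(S\cap S')$ in $X(T)$ for all $S,S'\subseteq T$. Flat $\mathcal I$-sets form a reflective subcategory. The reflection $X\to X^\flat$ induces a bijection on $\operatorname{colim}_nX(\mathbf n)$. Every flat $\mathcal I$-set is a coproduct of objects $F_T/G$ with $G\le\operatorname{Aut}(T)$.

**(F4)** [SS12, §3] The positive model structure on $\mathcal C$ is combinatorial, proper and simplicial. Its weak equivalences are the $\mathcal I$-equivalences, and its generating cofibrations are
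$$\mathbb C(F_{\mathbf n}\times\partial\Delta^q)\to\mathbb C(F_{\mathbf n}\times\Delta^q),\qquad n\ge1.\tag{2.1}$$
A map is a fibration if, on nonempty sets, it is a level fibration with homotopy cartesian naturality squares. This model category presents $\mathrm{CMon}$, and $(-)_{h\mathcal I}$ represents the forgetful functor $U$ to spaces.

**(F5)** [SS13, §§4–5] The derived suspension $\Sigma A$ has underlying space $B(A_{h\mathcal I})$, and the derived unit $A\to\Omega\Sigma A$ is group completion. The structure $\mathcal C_{\rm gp}$ is simplicial and is the localization at a single map.

**(F6)** [GGN, Theorem 5.1, Corollary 2.5] Each of $\mathrm{CMon}$ and $\mathrm{CGrp}$ has a unique closed symmetric monoidal structure for which the free functor from spaces is symmetric monoidal. Group completion is symmetric monoidal. A finite-product-preserving functor from $\mathrm{CMon}$ to spaces lifts uniquely to such a functor with values in $\mathrm{CMon}$.

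**(F7)** (Quillen's path object argument; see [BM, 2.5–2.6].) A combinatorial model structure transfers along a right adjoint from a locally presentable category, provided that category has a fibrant replacement functor and functorial path objects for fibrant objects.

## 3. The tensor product

### Construction

First work with $\mathcal I$-sets. Composites and permutations of multilinear maps are multilinear, so we have a symmetric multicategory.

For each $S$, the functor $S\times-$ is strong symmetric monoidal for $\sqcup$. Hence $B(S\times-)$ is a commutative monoid whenever $B$ is. Define
$$[A,B](S)=\operatorname{Hom}(A,B(S\times-)),\qquad (f+g)(a)=f(a)+g(a).$$
The map $f+g$ is a homomorphism because $B$ is commutative, so $[A,B]$ is a commutative monoid. Currying identifies multilinear maps $(A_1,\dots,A_k,A)\to B$ with multilinear maps $(A_1,\dots,A_k)\to[A,B]$.

Let $A\otimes B$ be generated by symbols $a\otimes b$ in level $S\times T$, for $a\in A(S)$ and $b\in B(T)$, subject to naturality and bilinearity. It represents bilinear maps, and $C_1$ represents nullary maps. By currying, both universal properties remain valid in the presence of further variables. The multicategory is therefore represented by a closed symmetric monoidal structure with unit $C_1$. (This is the usual tensor product of algebras over a commutative monad; compare [Ko].)

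For $\mathcal I$-spaces, apply this construction in each simplicial degree. It preserves colimits in each variable, so it is closed. The universal properties give
$$L\cdot A\cong(L\cdot C_1)\otimes A,\qquad \mathbb C(F_S\times L)\otimes\mathbb C(F_T\times L')\cong\mathbb C(F_{S\times T}\times L\times L').\tag{3.1}$$
The right adjoint of $\mathbb CF_{\mathbf n}\otimes-$ is $B\mapsto B(\mathbf n\times-)$.

### Proof of Theorem A

The unit $C_1$ is cofibrant. It suffices to check the pushout-product axiom when one factor is a map (2.1). Both structures are simplicial, so by (3.1) it is enough that $B\mapsto B(\mathbf n\times-)$ be right Quillen for $n\ge1$.

For the positive structure this follows from (F4), since $\mathbf n\times-$ preserves nonempty sets.

If $B$ is positive fibrant, the natural homomorphism
$$\pi_0\big(B(\mathbf n\times-)_{h\mathcal I}\big)\to\pi_0B_{h\mathcal I}$$
is bijective. So the functor preserves the fibrant objects of $\mathcal C_{\rm gp}$. It preserves fibrations between them, because these are the positive fibrations [Hi, 3.3.16]. It also preserves acyclic fibrations. By [Hi, 8.5.4], it is right Quillen for $\mathcal C_{\rm gp}$.

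In both structures, $L\mapsto L\cdot C_1$ is a strong symmetric monoidal left Quillen functor representing the free functor. Thus (F6) identifies the derived tensor products.

Finally, $\Lambda$ sends the unit for the smash product of $\Gamma$-spaces to a group completion of $C_1$ [SS13, §6]. Transporting the derived smash product gives a closed symmetric monoidal structure on $\mathrm{CGrp}$ whose unit is free on a point. Its symmetric monoidal unit functor from spaces is then the free functor, so (F6) applies again. ∎

## 4. A multiplicative fibrant replacement

For a set $Y$, let $EY$ be the simplicial set with $(EY)_q=Y^{q+1}$. It is contractible if $Y$ is nonempty. For a set $N$ and an $\mathcal I$-space $X$, put
$$D_NX=\int^{T\in\mathcal I}E\operatorname{Inj}(T,N)\times X(T).$$
Constructions of this kind are used in [Le]. A $q$-simplex is a class $[u;a]$, where $u=(u_0,\dots,u_q)$ consists of injections $T\to N$ and $a\in X(T)_q$.

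We need to choose $N$ compatibly with both $\sqcup$ and $\times$. Let $\Pi S$ be the **set of rational probability distributions on $S$**. It is infinite exactly when $|S|\ge2$. Extension by zero makes it functorial for injections. There are natural injections
$$\delta\colon S\to\Pi S,\qquad \sigma\colon\Pi S\sqcup\Pi T\to\Pi(S\sqcup T),\qquad \pi\colon\Pi S\times\Pi T\to\Pi(S\times T),$$
given by point masses, extension by zero, and product distributions. The map $\pi$ is injective because the two factors are the marginals of their product.

Define
$$X^\sharp(S)=D_{\Pi S}X,\qquad X\to X^\sharp,\quad a\mapsto[\delta,\dots,\delta;a].$$

**Lemma 4.1.** *Let $X$ be any $\mathcal I$-space.*

*(a) An injection $N\to N'$ of infinite sets induces a weak equivalence $D_NX\to D_{N'}X$.*

*(b) The map $X\to X^\sharp$ is an $\mathcal I$-equivalence.*

*Proof.* The constructions commute with diagonals, so we may assume that $X$ is an $\mathcal I$-set.

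We first show that $D_NX\to D_NX^\flat$ is an isomorphism when $N$ is infinite. Fix $q$ and put $J(T)=\operatorname{Inj}(T,N)^{q+1}$. For any set $Y$,
$$\operatorname{Hom}((D_NX)_q,Y)=\operatorname{Hom}(X,Y^{J(-)}).$$
It therefore suffices to show that $Y^{J(-)}$ is flat. The restriction maps of $J$ are surjective, which gives the injectivity condition.

Suppose that $f\colon J(T)\to Y$ factors through both $J(S)$ and $J(S')$, and that $u,v\in J(T)$ agree on $S\cap S'$. Choose $w\in J(T)$ that agrees with them on $S\cap S'$ and elsewhere avoids the images of $u$ and $v$. Let $u'$ equal $u$ on $S$ and $w$ off $S$. Its components are injective, and it agrees with $w$ on $S'$. Hence $f(u)=f(u')=f(w)$. Likewise $f(v)=f(w)$. So $f$ factors through $J(S\cap S')$, which proves flatness.

By (F1) and (F3), both $X\to X^\flat$ and $X^\sharp\to(X^\flat)^\sharp$ are $\mathcal I$-equivalences. All the constructions preserve coproducts, so we may assume $X=F_T/G$.

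Then $D_NX=E\operatorname{Inj}(T,N)/G$. For infinite $N$, this is the quotient of a contractible space by a free action. This proves (a).

For (b), both $F_T$ and $F_T^\sharp$ have contractible homotopy colimit: the first because $T\downarrow\mathcal I$ has an initial object, and the second by (F1). The group $G$ acts levelwise freely on both, so the map of quotients is an $\mathcal I$-equivalence. ∎

**Proposition 4.2.** *Put $QA=\mathrm{Ex}^\infty A^\sharp$, formed levelwise. Then $Q$ is a lax symmetric monoidal endofunctor of $(\mathcal C,\otimes)$, and $j\colon A\to QA$ is a monoidal natural $\mathcal I$-equivalence. On sets of cardinality at least $2$, $QA$ consists of Kan complexes and weak equivalences.*

*Proof.* Define addition on $A^\sharp$ by
$$[u;a]+[v;b]=[\sigma(u\sqcup v);a+b],$$
with zero $[\emptyset;0]$. For a multilinear map $f$, define
$$f^\sharp([u^1;a_1],\dots,[u^k;a_k])=[\pi(u^1\times\dots\times u^k);f(a_1,\dots,a_k)].$$
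Operations on tuples of injections are componentwise. These formulas respect the coend relations because $+$ and $f$ are natural.

The maps $\sigma$ and $\pi$ are associative, symmetric and unital, with $\Pi\emptyset=\emptyset$ and $\Pi\mathbf 1=\mathbf 1$. Thus $A^\sharp\in\mathcal C$, and $f\mapsto f^\sharp$ respects identities, composition and permutations.

Product distributions commute with extension by zero, so
$$\pi\big(\sigma(u\sqcup u')\times v\big)=\sigma\big(\pi(u\times v)\sqcup\pi(u'\times v)\big).$$
Hence $f^\sharp$ is additive in each variable, and it visibly preserves zero. So $\sharp$ is a symmetric multifunctor, that is, a lax symmetric monoidal functor. The map $A\to A^\sharp$ is an additive and monoidal transformation because $\delta$ is compatible with $\sigma$ and $\pi$.

Finally, $\mathrm{Ex}^\infty$ preserves finite products, and hence all this structure. The remaining assertions follow from Lemma 4.1. ∎

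The transformation $j$ and (3.1) give maps $L\cdot QA\to Q(L\cdot A)$, which make $Q$ a simplicial lax symmetric monoidal functor. In general, a lax symmetric monoidal endofunctor of $\mathcal C$ with a monoidal transformation from the identity lifts to $\mathrm{Rig}_P$, together with that transformation.

### Proof of Theorem C(1)

Let $\mathcal I_{\ge2}$ be the full subcategory of sets with at least two elements. Replacing the values of $X$ in levels $0$ and $1$ by the empty space and applying (F1) gives $X_{h\mathcal I_{\ge2}}\simeq X_{h\mathcal I}$. In particular, $\mathcal I_{\ge2}$ has contractible nerve.

By [Du, Theorem 5.2], the projective model structure on $\mathcal I_{\ge2}$-spaces has a left Bousfield localization whose weak equivalences are detected by the homotopy colimit. Its fibrant objects are the diagrams of Kan complexes and weak equivalences.

Apply (F7) to the restriction functor from $\mathrm{Rig}_P$, using one copy of this model category for each colour. The functor $Q$ is a fibrant replacement, and the levelwise cotensor $R^{\Delta^1}$ is a path object for fibrant $R$. The simplicial axiom is inherited because cotensors are formed on underlying diagrams. ∎

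Write $\mathcal C^{(2)}$ for this structure when $P$ is trivial. Its generating cofibrations are the maps (2.1) with $n\ge2$. If $A$ is fibrant in it, then $A(S)\to A_{h\mathcal I}$ is a weak equivalence for $|S|\ge2$.

## 5. Proof of Theorem B

Call $A\in\mathcal C$ *acyclic* if $A_{h\mathcal I}$ is weakly contractible. Put $\operatorname{Sym}^kA=A^{\otimes k}/\Sigma_k$, with the quotient taken in $\mathcal C$.

**Lemma 5.1.** *Let $K$ be acyclic and cofibrant in $\mathcal C^{(2)}$. Then $Z=A\otimes\operatorname{Sym}^kK$ is acyclic for every $A\in\mathcal C$ and every $k\ge1$.*

*Proof.* The space $\operatorname{Map}(K,QK)$ is a contractible Kan complex. So there is a homotopy $\Delta^1\cdot K\to QK$ from $j_K$ to the zero map. Using the diagonal $\Delta^1\to(\Delta^1)^k$, it induces a simplicial homotopy from
$$A\otimes\operatorname{Sym}^k(j_K)\colon Z\to A\otimes\operatorname{Sym}^k(QK)$$
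to a map factoring through $A\otimes\operatorname{Sym}^k0=0$.

The composite
$$A\otimes(QK)^{\otimes k}\to QA\otimes(QK)^{\otimes k}\to Q(A\otimes K^{\otimes k})\to QZ$$
is $\Sigma_k$-invariant. It therefore induces a map $\varphi\colon A\otimes\operatorname{Sym}^k(QK)\to QZ$. Since $j$ is monoidal and natural,
$$\varphi\circ(A\otimes\operatorname{Sym}^kj_K)=j_Z.$$
Thus $(j_Z)_{h\mathcal I}$ is both a weak equivalence and null-homotopic. Hence $Z$ is acyclic. ∎

**Lemma 5.2.** *Suppose that $i\colon A\to A'$ is, in each simplicial degree, isomorphic to a coproduct inclusion $A_q\to C_q\boxtimes A_q$. If its strict cofibre $C=A'\boxtimes_A0$ is acyclic, then $i$ is a gp-equivalence.*

*Proof.* The mapping cone of $i$ in $\mathcal C$ is the diagonal of the bar construction $[p]\mapsto A'\boxtimes A^{\boxtimes p}$. By (F2), this construction preserves $\mathcal I$-equivalences of arrows. It therefore computes the homotopy cofibre without any cofibrancy assumption.

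For fixed $q$, the augmented simplicial object
$$[p]\mapsto C_q\boxtimes A_q\boxtimes A_q^{\boxtimes p}\longrightarrow C_q$$
has an extra degeneracy. Hence the map from the mapping cone to $C$ is a level equivalence. The homotopy cofibre of $i$ is thus zero. By the Puppe sequence $\Sigma i$ is an equivalence, and (F5) finishes the proof. ∎

We now filter $\mathbb S$. Let $M\in\mathcal C$ be freely generated by vertices $e\in M(\mathbf 1)$ and $x\in M(\mathbf 2)$, and an edge from $e+x$ to $0$. Let $K$ be the quotient obtained by setting $e=0$.

Then $K$ is the mapping cone of the map $\mathbb CF_{\mathbf 1\sqcup\mathbf 2}\to\mathbb CF_{\mathbf 2}$ induced by the inclusion $\mathbf 2\to\mathbf 1\sqcup\mathbf 2$. This map is an $\mathcal I$-equivalence, since it is $\mathbb C$ applied to one between positive cofibrant $\mathcal I$-spaces. Its source and target are cofibrant in $\mathcal C^{(2)}$. Hence $K$ is acyclic and cofibrant in $\mathcal C^{(2)}$.

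Colimits are computed degreewise. In degree $q$, attaching an edge freely adjoins one generator for each element of $\Delta^1_q\setminus\partial\Delta^1_q$. So $K_q$ is free on $x$ and these generators, and
$$M_q\cong C_1\boxtimes K_q,\qquad \mathbb S_q\cong\mathop{\boxtimes}_{i\ge0}\operatorname{Sym}^iK_q.$$
The last expression is the coproduct in $\mathcal C$ that defines the free commutative $\otimes$-monoid on $K_q$. Since $\otimes$ distributes over $\boxtimes$,
$$(\operatorname{Sym}^kM)_q\cong\mathop{\boxtimes}_{0\le i\le k}\operatorname{Sym}^iK_q.\tag{5.1}$$

Multiplication by $e$ and the projection $M\to K$ give simplicial maps
$$\operatorname{Sym}^{k-1}M\to\operatorname{Sym}^kM\to\operatorname{Sym}^kK.$$
Under (5.1), these are the inclusion of the summands with $i<k$ and the projection to the last summand. The map $M\to\mathbb S$ sending $e$ to $1$ induces a map $\operatorname{colim}_k\operatorname{Sym}^kM\to\mathbb S$, which is an isomorphism by (5.1).

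Now tensor with an arbitrary $A$. The map
$$A\otimes\operatorname{Sym}^{k-1}M\to A\otimes\operatorname{Sym}^kM$$
is degreewise a coproduct inclusion, with cofibre $A\otimes\operatorname{Sym}^kK$. By Lemmas 5.1 and 5.2, it is a gp-equivalence. The functor $B((-)_{h\mathcal I})$ preserves sequential colimits, so $A\to A\otimes\mathbb S$ is a gp-equivalence.

Finally, $\pi_0X_{h\mathcal I}=\operatorname{colim}_S\pi_0X(S)$, so multilinear maps induce multilinear maps on components. Thus $\pi_0(A\otimes\mathbb S)_{h\mathcal I}$ is a module over the semiring $\pi_0\mathbb S_{h\mathcal I}$. In that semiring $1+[x]=0$, so the module is a group. ∎

Taking $A=C_1$ and using the Barratt–Priddy–Quillen theorem gives $\mathbb S_{h\mathcal I}\simeq\Omega^\infty S^\infty$.

## 6. Proof of Theorem C(2)

The structure $\mathcal C^{(2)}$ has the same weak equivalences as the positive structure, and fewer cofibrations. It is therefore left proper, and the identity is a Quillen equivalence to the positive structure.

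Localize $\mathcal C^{(2)}$ at the map in (F5). Local equivalences and homotopically local objects depend only on the underlying ∞-category. So we obtain a combinatorial simplicial model structure $\mathcal C^{(2)}_{\rm gp}$ whose weak equivalences are the gp-equivalences. Its fibrant objects are the grouplike fibrant objects of $\mathcal C^{(2)}$.

Since $\mathbb S$ is a commutative $\otimes$-monoid, $A\mapsto Q(A\otimes\mathbb S)$ is lax symmetric monoidal and receives a monoidal transformation from the identity. By Theorem B and Proposition 4.2, it is a fibrant replacement in $\mathcal C^{(2)}_{\rm gp}$.

This functor lifts to $\mathrm{Rig}_P$. With the same path objects as before, (F7) transfers the model structure. The generating cofibrations are unchanged. A fibrant replacement is a gp-equivalence to a grouplike object, hence a group completion. ∎

## 7. Rectification

We prove the first equivalence of Theorem D by the monadicity method used in [HA, Theorem 4.5.4.7].

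### The comparison functor

Let $\mathcal M$ be a simplicial symmetric monoidal model category with cofibrant unit. Apply $\mathrm{Ex}^\infty$ to its mapping spaces and take the coherent nerve. This gives a symmetric monoidal ∞-category $\mathcal M_h$. Let
$$\mathcal M_\infty\subseteq\mathcal M_h^c\subseteq\mathcal M_h$$
be the full subcategories of bifibrant and of cofibrant objects.

Cofibrant replacement is right adjoint to the symmetric monoidal inclusion $\mathcal M_h^c\subseteq\mathcal M_h$, so it is lax symmetric monoidal [HA, 7.3.2.7]. Fibrant replacement is a localization $\mathcal M_h^c\to\mathcal M_\infty$. It is symmetric monoidal by the pushout-product axiom and [HA, 2.2.1.9]. The composite
$$\gamma\colon\mathcal M_h\to\mathcal M_\infty$$
is lax symmetric monoidal, is strong on cofibrant objects, and inverts weak equivalences.

The counit and unit of these two adjunctions are monoidal weak equivalences. Hence any lax symmetric monoidal functor $F$ on $\mathcal M_h$ that inverts weak equivalences satisfies
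$$F\simeq F|_{\mathcal M_\infty}\circ\gamma\tag{7.1}$$
as a lax symmetric monoidal functor.

Take $\mathcal M=\mathcal C$ with the positive structure, so that $\mathcal M_\infty\simeq\mathrm{CMon}$ by Theorem A. A strict $P$-algebra determines an algebra in $\mathcal C_h$. Applying $\gamma$ gives
$$\Psi\colon\mathrm{Rig}_P[W^{-1}]\to\mathrm{Alg}_P(\mathrm{CMon}).$$

**Lemma 7.1.** *Let $f\colon Z'\to Z$ be an $\mathcal I$-equivalence of $\mathcal I$-spaces. Suppose that both are degreewise coproducts of objects $F_T/G$ with $T\ne\emptyset$. Then $\mathbb Cf$ is an $\mathcal I$-equivalence.*

*Proof.* We have
$$F_{T_1}/G_1\boxtimes\dots\boxtimes F_{T_n}/G_n\cong F_{T_1\sqcup\dots\sqcup T_n}/(G_1\times\dots\times G_n).$$
So a simplex of $Z^{\boxtimes n}(S)$ determines, equivariantly, an ordered list of $n$ disjoint nonempty subsets of $S$. Hence $\Sigma_n$ acts levelwise freely on $Z^{\boxtimes n}$, and likewise on $Z'^{\boxtimes n}$. By (F2), $f^{\boxtimes n}$ is an $\mathcal I$-equivalence. Pass to quotients and take the coproduct over $n$. ∎

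**Proposition 7.2.** *The functor $\Psi$ is an equivalence.*

*Proof.* Let $\mathfrak c$ be the set of colours. Let $\Theta'$ be the forgetful functor from $\mathrm{Alg}_P(\mathrm{CMon})$ to $\mathfrak c$-indexed families of spaces, and put $\Theta=\Theta'\Psi$. Thus $\Theta R=((R_c)_{h\mathcal I})_c$. By [HA, 4.7.3.16], it suffices to prove two statements:

- Both $\Theta$ and $\Theta'$ are conservative right adjoints that preserve geometric realizations.
- The comparison map between their free algebras is an equivalence.

*The forgetful functors.* For $\Theta'$, the first statement follows from [HA, 3.1.3.5, 3.2.2.6, 3.2.3.1].

The functor $\Theta$ is conservative by the definition of $W$. It is a right adjoint because it is the derived functor of the right Quillen functor $R\mapsto R(\mathbf 2)$.

A geometric realization in $\mathrm{Rig}_P[W^{-1}]$ is computed by the internal realization of a Reedy cofibrant simplicial object of $\mathrm{Rig}_P$ [HA, 1.3.4.24–25]. Internal realization is left adjoint to $R\mapsto R^{\Delta^\bullet}$. Since the algebra operations are defined degreewise, this left adjoint is the diagonal. The functor $(-)_{h\mathcal I}$ commutes with diagonals, so $\Theta$ preserves realizations.

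*Free algebras.* Given spaces $(X_c)$, put $V_c=\mathbb C(F_{\mathbf 2}\times X_c)$. This is cofibrant and represents the free $E_\infty$ monoid on $X_c$. The left adjoint of $\Theta$ sends $(X_c)$ to the strict free $P$-algebra $\mathbb PV$.

Fix a colour $d$ and put
$$L_k=\coprod_{(c_1,\dots,c_k)\in\mathfrak c^k}P(c_1,\dots,c_k;d)\times X_{c_1}\times\dots\times X_{c_k}.$$
By (3.1),
$$Y_k:=\mathop{\boxtimes}_{(c_1,\dots,c_k)}P(c_1,\dots,c_k;d)\cdot(V_{c_1}\otimes\dots\otimes V_{c_k})\cong\mathbb C(F_{\mathbf 2^k}\times L_k).$$
Here $\Sigma_k$ acts on $L_k$ and permutes the coordinates of $\mathbf 2^k$. Consequently
$$(\mathbb PV)_d=\mathbb CZ,\qquad Z=\coprod_{k\ge0}(F_{\mathbf 2^k}\times L_k)/\Sigma_k.$$

The ∞-categorical free algebra has value $\coprod_k(\gamma Y_k)_{h\Sigma_k}$ at $d$ [HA, §3.1.3]. Each $Y_k$ is positive cofibrant, so these homotopy orbits are computed by Borel constructions. The value is therefore represented by
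$$\mathbb CZ',\qquad Z'=\coprod_{k\ge0}(F_{\mathbf 2^k}\times E\Sigma_k\times L_k)/\Sigma_k.$$

The comparison map classifies the cocones given by the algebra structure maps $Y_k\to(\mathbb PV)_d$. These maps are strictly $\Sigma_k$-invariant. So the comparison is represented by $\mathbb Cf$, where $f\colon Z'\to Z$ collapses the factors $E\Sigma_k$.

The action of $\Sigma_k$ on $\mathbf 2^k$ is faithful. Its action on $\operatorname{Inj}(\mathbf 2^k,S)$ is therefore free for every $S$, and so $f$ is a level equivalence. Decomposing the simplices of $L_k$ and of $E\Sigma_k\times L_k$ into orbits shows that Lemma 7.1 applies. This includes $k=0$, since $\mathbf 2^0$ is nonempty. Thus $\mathbb Cf$ is an $\mathcal I$-equivalence. ∎

## 8. The spectrum functor

For $A\in\mathcal C$, define
$$(HA)_n=\big(Q(S^n\wedge A)\big)(\mathbf 2^n).$$
This space is based at $0$, and $\Sigma_n$ acts on both $S^n=(S^1)^{\wedge n}$ and $\mathbf 2^n$. The definition is a multiplicative form of the iterated bar construction in [SS13, Corollary 1.6].

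There is a natural isomorphism $(S^m\wedge A)\otimes(S^n\wedge B)\cong S^{m+n}\wedge(A\otimes B)$. Together with Proposition 4.2, it gives equivariant maps
$$(HA)_m\wedge(HB)_n\to H(A\otimes B)_{m+n}.$$
These descend to smash products because bilinear maps preserve zero. They make $H$ a simplicial lax symmetric monoidal functor to symmetric sequences.

The generator of $C_1$, the map $j$, and the inclusion of the point $(1,\dots,1)\in\mathbf 2^n$ give maps
$$S^n\to(S^n\wedge C_1)(\mathbf 1)\to(HC_1)_n.$$
These are equivariant and multiplicative, so they form a map of commutative monoids from the sphere sequence to $HC_1$. Each $HA$ is an $HC_1$-module. Restricting scalars makes $H$ a lax symmetric monoidal functor to symmetric spectra [HSS].

**Lemma 8.1.** *The functor $H$ takes $\mathcal I$-equivalences to stable equivalences, and every $HA$ is a connective positive $\Omega$-spectrum. The induced functor $H_\infty\colon\mathrm{CMon}\to\mathrm{Sp}_{\ge0}$ is symmetric monoidal. Its underlying functor is group completion followed by the recognition equivalence $\mathrm{CGrp}\simeq\mathrm{Sp}_{\ge0}$.*

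*Proof.* The functor $S^1\wedge-$ is the bar construction, so it preserves $\mathcal I$-equivalences by (F2). For $n\ge1$, the pointed simplicial functor $A\mapsto(QA)(\mathbf 2^n)$ preserves weak equivalences and represents $U$. Hence $(HA)_n\simeq U\Sigma^nA$ naturally for $n\ge1$. This proves homotopy invariance.

The structure map of $HA$ is the assembly map
$$S^1\wedge Q(S^n\wedge A)(\mathbf 2^n)\to Q(S^{1+n}\wedge A)(\mathbf 2^n),$$
followed by the map induced by an injection $\mathbf 2^n\to\mathbf 2^{1+n}$. For $n\ge1$, its adjoint therefore represents $U$ of the unit $\Sigma^nA\to\Omega\Sigma\Sigma^nA$. By (F5), $\Sigma^nA$ is $(n-1)$-connected, and so this unit is an equivalence. Thus $HA$ is a connective positive $\Omega$-spectrum, and
$$\Omega^\infty H_\infty\simeq U\Omega\Sigma\simeq U\circ(-)^{\rm gp}.$$
The uniqueness of lifts in (F6) identifies $H_\infty$ with group completion followed by the recognition equivalence. In particular, $H_\infty$ preserves colimits.

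It remains to show that the lax monoidal structure is strong. The object $H_\infty C_1$ is equivalent to the sphere spectrum. The unit map represents the image of $1$ under the group completion $\mathbb N\to\mathbb Z=\pi_0H_\infty C_1$, so it is an equivalence. By unitality,
$$H_\infty A\wedge H_\infty B\to H_\infty(A\otimes B)$$
is an equivalence for $A=C_1$. Here the products are derived. Both sides preserve colimits in $A$, and $C_1$ generates $\mathrm{CMon}$ under colimits. So the map is always an equivalence. ∎

### End of the proof of Theorem D

By Theorem C, $\mathrm{Rig}_P[W_{\rm gp}^{-1}]$ is the full subcategory of grouplike objects in $\mathrm{Rig}_P[W^{-1}]$. By Proposition 7.2 and (F6), $\Psi$ identifies this subcategory with $\mathrm{Alg}_P(\mathrm{CGrp})$.

By Lemma 8.1, $H_\infty$ induces a symmetric monoidal equivalence $\mathrm{CGrp}\simeq\mathrm{Sp}_{\ge0}$. This gives the second equivalence of the theorem. By (7.1), it is induced by applying $H$ to strict algebras. ∎

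## 9. The threshold two is optimal

**Proposition 9.1.** *Let $R$ be a commutative $\mathcal I$-rig with $R_{h\mathcal I}\simeq\Omega^\infty S^\infty$. Then $R(\mathbf 1)\to R_{h\mathcal I}$ is not a weak equivalence. Consequently, neither the positive model structure nor $\mathcal C_{\rm gp}$ transfers to commutative $\mathcal I$-rigs.*

*Proof.* Multiplication makes $R(\mathbf 1)$ a strictly commutative simplicial monoid. By the theorem of Moore and Dold–Thom, its unit component is weakly equivalent to a product of Eilenberg–Mac Lane spaces. On that component, precomposition with the Hopf map $S^3\to S^2$ is therefore the zero map $\pi_2\to\pi_3$.

On every component of $\Omega^\infty S^\infty$, this operation sends $\eta^2$ to $\eta^3\ne0$. This proves the first assertion.

If either model structure transferred, a fibrant replacement $R$ of $\mathbb S$ would satisfy $R(\mathbf 1)\simeq R_{h\mathcal I}\simeq\Omega^\infty S^\infty$, a contradiction. ∎
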